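\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\f}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rot}[1]{[#1]_{\times}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\Large\textbf{A short existence proof for measure-valued solutions
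of the Ericksen--Leslie system with Oseen--Frank energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lasarzik's theorem that the three-dimensional
Ericksen--Leslie system with Oseen--Frank energy has global measure-valued
solutions. The energy is replaced by its Moreau envelope over unit vector
fields, and the system is advanced by explicit Euler steps. One passage to the
limit yields the solution and its energy inequality. The argument covers
Lipschitz domains and all initial data of finite energy, and it produces no
defect measure for second derivatives.

\medskip\noindent
\emph{Keywords: nematic liquid crystal, Ericksen--Leslie system, measure-valued
solution, Moreau envelope}

\noindent\emph{MSC (2020): 35Q35, 35A01, 76A15}
\end{abstract}

\tableofcontents

\section{Introduction}

For many equations of continuum mechanics, the energy estimate gives too little
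compactness to identify every nonlinear term. \emph{Measure-valued solutions},
as used by DiPerna and Majda~\cite{DM} for the Euler equations, record what is
lost in the limit. The \emph{Ericksen--Leslie system}~\cite{Eri,Les} for nematic
liquid crystals has this difficulty. It couples a fluid velocity to a unit
vector field $\f d$, and its elastic stress is quadratic in $\nabla\f d$, so that
the energy bounds this stress only in $L^1$.

If the constraint $|\f d|=1$ is relaxed by a penalty, global weak solutions
exist; see Lin and Liu~\cite{LL} for a simplified model and Emmrich and
Lasarzik~\cite{EL} for a general class of energies. For the constrained system
with the full \emph{Oseen--Frank energy}, Lasarzik~\cite{Las} proved the
existence of measure-valued solutions, and in~\cite{LasWS} he proved weak-strong
uniqueness for those that satisfy the energy inequality. His construction first
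solves a penalized fourth-order system by a Galerkin method. It then removes the
regularization, with the help of a theory of Young measures for sequences in
which both $\f d$ and $\nabla\f d$ are unbounded. Later schemes respect the
constraint but lead to other statements. The one in~\cite{LasApp} gives
dissipative solutions, which are defined by a relative energy inequality. The
one of Lasarzik and Reiter~\cite{LR} gives energy-variational solutions for the
Dirichlet energy.

In this article we reprove the existence theorem of~\cite{Las}. We replace the
elastic energy $\F$ by its \emph{Moreau envelope}
\[
\F_n(\f z)=\min_{\f u}\Big\{\F(\f u)+\frac n2\|\f z-\f u\|_{L^2}^2\Big\},
\]
where $\f u$ ranges over the unit vector fields with the given boundary values.
The variable $\f z$ moves freely in $L^2$, and a minimizer serves as the
director. Two facts make this useful. First, a minimizer has unit length and is
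stationary under rotations of its values and under deformations of the domain.
These two variations give exactly the elastic terms in the two equations.
Second, $\F_n$ satisfies a one-sided Taylor inequality, so that explicit Euler
steps obey the energy law up to an arbitrarily small error. As a result, we
have no intermediate evolution problem to solve, and we need neither elliptic
regularity nor a fixed point theorem. Since the approximate directors have unit
length, the measures come from a single weak$^*$ limit on a compact set.

Several ingredients are borrowed. The envelope is due to Moreau~\cite{Mor}.
Minimizing over sphere-valued maps in each time step is a known way to construct
harmonic map flows~\cite{BCGS}, and explicit Euler steps for gradient flows of
nonsmooth concave functions appear in Bressan, Cellina and Colombo~\cite{BCC}.
We obtain coercivity by adding a null Lagrangian, as do Hardt, Kinderlehrer and
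Lin~\cite{HKL}. The elimination of the time derivative from the Leslie stress
and the cancellations in the energy law are those of~\cite{EL,Las}. The
disintegration of the concentration measure in time follows~\cite{BDS}.
Finally, Proposition~\ref{prop:force} combines the radial variations familiar
from monotonicity formulas~\cite{Pri} with a potential estimate in the spirit of
Adams' trace inequality~\cite{Ada}. We prove what we need of each of these.

\subsection{Outline of the paper}

Section~\ref{sec:model} states the model and the theorem.
Section~\ref{sec:young} constructs the measures. In Section~\ref{sec:approx} we
define the scheme and estimate its solutions, and in Section~\ref{sec:conv} we
pass to the limit. Section~\ref{sec:add} derives the energy inequality.

\subsection{Notation}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain, $T>0$, and
$Q=\Omega\times(0,T)$. We write $(\nabla\f u)_{ij}=\partial_ju_i$,
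$(\f a\otimes\f b)_{ij}=a_ib_j$ and $\f A:\f B=\tr(\f A^T\f B)$. Thus
$(\f v\cdot\nabla)\f u=\nabla\f u\,\f v$. The divergence of a matrix is taken
row by row, $\f A_\sym$ and $\f A_\skw$ are its symmetric and skew parts, and
$\rot{\f a}$ is the matrix with $\rot{\f a}\f b=\f a\times\f b$. We denote balls
in $\R^3$ by $B(\f x,s)$, the closed unit ball by $\ov B_3$, and the unit sphere
of $\R^{3\times3}$ by $\mathbb S^8$.

The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ stand for the inner product and norm
of $L^2(\Omega)$, for scalars, vectors and matrices alike. Let
$C^\infty_{c,\sigma}$ be the space of solenoidal fields in
$C_c^\infty(\Omega;\R^3)$. Its closures in $L^2$, $H^1$ and $W^{1,3}$ are
\[
L^2_\sigma,\qquad V=H^1_{0,\sigma},\qquad X=W^{1,3}_{0,\sigma}.
\]
We norm $V$ by $\|\nabla\cdot\|$ and $X$ by $\|\nabla\cdot\|_{L^3}$, that is, by
the norms of the gradient, and we use the embeddings
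$X\subset V\subset L^2_\sigma\subset V^*\subset X^*$. The letter $c$ denotes
positive constants that do not depend on the approximation parameters.

We often use the following fact, on $\Omega$ or on $Q$. If $|\f u_n|=1$ and $p$
is continuous, then
\begin{equation}\label{product}
\f u_n\to\f u\text{ a.e.\ and }y_n\wto y\text{ in }L^2
\quad\Longrightarrow\quad p(\f u_n)y_n\wto p(\f u)y\text{ in }L^2 .
\end{equation}
Indeed, $p(\f u_n)\zeta\to p(\f u)\zeta$ in $L^2$ for every $\zeta\in L^2$, by
dominated convergence.

\section{Model and main result}\label{sec:model}

\subsection{Governing equations}

Write $\f D=(\nabla\f v)_\sym$ and $\f W=(\nabla\f v)_\skw$; an index on $\f v$
is inherited by $\f D$ and $\f W$. The system for the velocity $\f v$, the
pressure $\pi$ and the director $\f d$ is
\begin{equation}\label{system}
\begin{aligned}
\partial_t\f v+(\f v\cdot\nabla)\f v+\nabla\pi
+\nabla\cdot(\nabla\f d^TF_{\f S})-\nabla\cdot\f T^L&=\f g,
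&\qquad\nabla\cdot\f v&=0,\\
\f d\times(\f e+\lambda\f D\f d+F_{\f h}-\nabla\cdot F_{\f S})&=0,
&|\f d|&=1.
\end{aligned}
\end{equation}
Here $F_{\f h}$ and $F_{\f S}$ are the partial derivatives of the energy density
$F(\f h,\f S)$, evaluated at $(\f d,\nabla\f d)$. The corotational derivative
and the Leslie stress are
\begin{align}
\f e={}&\partial_t\f d+\nabla\f d\,\f v-\f W\f d,\label{e}\\
\f T^L(\f d,\f D,\f e)={}&\mu_1(\f d\cdot\f D\f d)\,\f d\otimes\f d+\mu_4\f D
+(\mu_5+\mu_6)(\f d\otimes\f D\f d)_\sym\notag\\
&+(\mu_2+\mu_3)(\f d\otimes\f e)_\sym
+\big(\f d\otimes(\lambda\f D\f d+\f e)\big)_\skw .\label{Leslie}
\end{align}
We prescribe $(\f v,\f d)=(\f v_0,\f d_0)$ at $t=0$ and $(\f v,\f d)=(0,\f d_1)$
on $\partial\Omega$, where $\f d_1$ is the trace of $\f d_0$. With
$\beta=\mu_5+\mu_6-\lambda(\mu_2+\mu_3)$ and $\gamma=\lambda-\mu_2-\mu_3$, the
assumptions on the coefficients are
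\begin{equation}\label{con}
\mu_1\ge0,\qquad\mu_4>0,\qquad4\beta>\gamma^2 .
\end{equation}
Parodi's relation $\gamma=0$ is not assumed.

For $\f v\in V$, a unit vector field $\f d$ and $\f q\in L^2$, define the
dissipation
\begin{equation}\label{Dis}
\Dis(\f v,\f d,\f q)=\mu_1\|\f d\cdot\f D\f d\|^2+\mu_4\|\f D\|^2
+\beta\Big\|\f D\f d+\frac{\gamma}{2\beta}\f q\Big\|^2
+\Big(1-\frac{\gamma^2}{4\beta}\Big)\|\f q\|^2 .
\end{equation}
Since $2\|\f D\|^2=\|\nabla\f v\|^2$ on $V$, condition~\eqref{con} gives
\begin{equation}\label{Discoer}
\Dis(\f v,\f d,\f q)\ge c\,(\|\nabla\f v\|^2+\|\f q\|^2).
\end{equation}
If we insert $\f e=-\lambda\f D\f d-\f q$ in~\eqref{Leslie}, we find
\[
\f T^L:\nabla\f v=\mu_1(\f d\cdot\f D\f d)^2+\mu_4|\f D|^2+\beta|\f D\f d|^2
-(\mu_2+\mu_3)\,\f q\cdot\f D\f d+\f q\cdot\f W\f d ,
\]
and hence
\begin{equation}\label{cancel}
\big(\f T^L(\f d,\f D,\f e),\nabla\f v\big)-(\f q,\f e+\f W\f d)
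=\Dis(\f v,\f d,\f q)\qquad\text{for }\f e=-\lambda\f D\f d-\f q .
\end{equation}

\subsection{The Oseen--Frank energy}

The elastic energy is $\F(\f d)=\int_\Omega F(\f d,\nabla\f d)\de\f x$, where
\begin{equation}\label{OF}
\begin{aligned}
2F(\f d,\nabla\f d)={}&k_1(\nabla\cdot\f d)^2+k_2|\nabla\times\f d|^2
+k_3|\f d|^2(\nabla\cdot\f d)^2\\
&+k_4(\f d\cdot\nabla\times\f d)^2+k_5|\f d\times(\nabla\times\f d)|^2
\end{aligned}
\end{equation}
with $k_1,k_2>0$ and $k_3,k_4,k_5\ge0$. For unit vector fields, this covers all
positive splay, twist and bend constants. The function $F(\f h,\f S)$ is a
nonnegative quadratic form in $\f S$, and its coefficients are polynomials in
$\f h$ of degree at most two. Given $\f d_0\in H^1(\Omega;\R^3)$ with
$|\f d_0|=1$, the admissible directors form the set
\[
\A=\{\f u\in\f d_0+H^1_0(\Omega;\R^3):|\f u|=1\text{ a.e.}\}.
\]

Let $N(\f S)=\tr(\f S^2)-(\tr\f S)^2$, $\kappa=\min\{k_1,k_2\}$ and
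$G=F+\frac\kappa2N$. The identity
$|\nabla\f u|^2=(\nabla\cdot\f u)^2+|\nabla\times\f u|^2+N(\nabla\f u)$ shows
that
\begin{equation}\label{Gcoer}
G(\f h,\f S)\ge\tfrac\kappa2|\f S|^2 .
\end{equation}
The symmetric bilinear form
$\sum_{i,j}\int_\Omega(\partial_ju_i\,\partial_iw_j
-\partial_iu_i\,\partial_jw_j)\de\f x$ vanishes for $\f u\in H^1$ and
$\f w\in C_c^\infty$ by integration by parts, and so also for $\f w\in H^1_0$.
Thus $\int_\Omega N(\nabla\f u)\de\f x$ is constant on $\A$, and
\begin{equation}\label{null}
\frac\kappa2\|\nabla\f u\|^2\le\int_\Omega G(\f u,\nabla\f u)\de\f x
=\F(\f u)+\frac\kappa2\int_\Omega N(\nabla\f d_0)\de\f x
\qquad\text{for }\f u\in\A .
\end{equation}

\subsection{Measure-valued solutions}

We recall the solution concept of~\cite{Las}. A \emph{generalized gradient Young
measure} is a triple $\nu=(\nu^o,m,\nu^\infty)$ of measurable families:
probability measures $\nu^o_{(\f x,t)}$ on $\R^{3\times3}$ for a.e.\
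$(\f x,t)\in Q$, finite nonnegative measures $m_t$ on $\ov\Omega$ for a.e.\ $t$,
and probability measures $\nu^\infty_{(\f x,t)}$ on $\ov B_3\times\mathbb S^8$
for a.e.\ $t$ and $m_t$-a.e.\ $\f x$. For a continuous function $f$ on
$\ov Q\times\R^3\times\R^{3\times3}$ and $|\tilde{\f h}|,|\tilde{\f S}|<1$, set
\[
\tilde f(\f x,t,\tilde{\f h},\tilde{\f S})
=(1-|\tilde{\f h}|^2)(1-|\tilde{\f S}|^2)\,
f\bigg(\f x,t,\frac{\tilde{\f h}}{\sqrt{1-|\tilde{\f h}|^2}},
\frac{\tilde{\f S}}{\sqrt{1-|\tilde{\f S}|^2}}\bigg).
\]
If $\tilde f$ extends continuously to $|\tilde{\f h}|,|\tilde{\f S}|\le1$, the
pairing associated with a director $\f d$ is
\[
\pair{\nu_t,f}=\int_\Omega\int f(\f x,t,\f d(\f x,t),\cdot)\de\nu^o_{(\f x,t)}\de\f x
+\int_{\ov\Omega}\int\tilde f(\f x,t,\cdot,\cdot)\de\nu^\infty_{(\f x,t)}\de m_t(\f x).
\]
With $\f\Upsilon$ the Levi-Civita tensor, we abbreviate
\[
\f b(\f h,\f S)=\f\Upsilon:(\f SF_{\f S}^T)+\f h\times F_{\f h}
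=\sum_{j=1}^3\f S_{\cdot j}\times(F_{\f S})_{\cdot j}+\f h\times F_{\f h},
\]
where the subscript $\cdot j$ selects the $j$th column.

\begin{definition}[Measure-valued solutions]\label{def:meas}
A pair $(\f v,\f d)$ together with a generalized gradient Young measure $\nu$ is
a measure-valued solution of~\eqref{system} if the following hold.
\begin{enumerate}
\item[(i)] The fields have the regularity
\begin{align*}
\f v&\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;V)\cap W^{1,2}(0,T;X^*),\\
\f d&\in L^\infty(0,T;H^1)\cap W^{1,2}(0,T;L^{3/2}).
\end{align*}
Moreover, $\f v(0)=\f v_0$, $\f d(0)=\f d_0$, and $\f d(t)\in\A$ for a.e.\ $t$.
\item[(ii)] The barycenter of $\nu^o_{(\f x,t)}$ is $\nabla\f d(\f x,t)$ a.e.\
in $Q$.
\item[(iii)] With $\f e$ and $\f T^L$ as in~\eqref{e} and~\eqref{Leslie},
\begin{gather}
\int_0^T\Big[\langle\partial_t\f v-\f g,\f\varphi\rangle
+((\f v\cdot\nabla)\f v,\f\varphi)+(\f T^L,\nabla\f\varphi)
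-\pair{\nu_t,\f S^TF_{\f S}:\nabla\f\varphi}\Big]\de t=0,\label{mom}\\
\int_0^T\Big[\big(\f d\times(\f e+\lambda\f D\f d),\f\psi\big)
+\big(\rot{\f d}F_{\f S}(\f d,\nabla\f d),\nabla\f\psi\big)
+\pair{\nu_t,\f b\cdot\f\psi}\Big]\de t=0\label{dir}
\end{gather}
for all $\f\varphi,\f\psi\in C_c^\infty(Q;\R^3)$ with $\nabla\cdot\f\varphi=0$.
\end{enumerate}
\end{definition}

The definition in~\cite{Las} permits one more term in~\eqref{mom}, an integral
against a nonnegative defect measure $\mu_t$ that comes from the fourth-order
regularization. Definition~\ref{def:meas} is the special case $\mu_t=0$.

\begin{theorem}[Existence of measure-valued solutions]\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, assume~\eqref{con}, and
let $F$ be given by~\eqref{OF}. For all $\f v_0\in L^2_\sigma$,
$\f d_0\in H^1(\Omega;\R^3)$ with $|\f d_0|=1$ a.e., and
$\f g\in L^2(0,T;V^*)$, there is a measure-valued solution in the sense of
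Definition~\ref{def:meas}.
\end{theorem}

This contains~\cite[Theorem~2.2]{Las}, which assumes that $\Omega$ is of class
$C^{3,1}$, $\f d_0\in H^2$ and $\f d_1\in H^{7/2}(\partial\Omega)$. Our solution
also satisfies the energy inequality; see Proposition~\ref{prop:energy}.

\begin{remark}
The condition $\partial_t\f v\in L^2(0,T;X^*)$ is part of the definition
in~\cite{Las}, although the estimates displayed there are in the larger space
$L^2(0,T;(H^2\cap V)^*)$. It is a borderline condition, because the elastic
force is bounded in $L^2(0,T;L^1)$ and $W^{1,3}$ does not embed into $L^\infty$.
Reaching the exponent $3$ is the only purpose of Proposition~\ref{prop:force}.
For any larger exponent, the inequalities of H\"older and Sobolev replace that
proposition.
\end{remark}

\section{Young measures for quadratic integrands}\label{sec:young}

Call $f(\f x,t,\f h,\f S)$ a \emph{quadratic integrand} if it is a quadratic
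form in $\f S$ whose coefficients are polynomials in $\f h$ of degree at most
two with coefficients in $C(\ov Q)$. The functions $F$,
$\f S^TF_{\f S}:\nabla\f\varphi$ and $\f b\cdot\f\psi$ are of this type. For such
$f$,
\begin{equation}\label{tilde}
\tilde f(\f x,t,\tilde{\f h},\tilde{\f S})=(1-|\tilde{\f h}|^2)\,
f\big(\f x,t,(1-|\tilde{\f h}|^2)^{-1/2}\tilde{\f h},\tilde{\f S}\big),
\end{equation}
which extends continuously to the closed balls.

We use the disintegration theorem~\cite[Theorem~2.28]{AFP}: a finite nonnegative
Borel measure $L$ on a product $Y\times Z$ of compact subsets of Euclidean spaces
can be written as $L_y(\mathrm dz)\,\bar L(\mathrm dy)$, where $\bar L$ is its
marginal on $Y$ and $(L_y)$ is a measurable family of probability measures on
$Z$.

\begin{proposition}\label{prop:young}
Let $(\f d_n)$ be bounded in $L^\infty(0,T;H^1)$, with $|\f d_n|=1$ and
$\f d_n\to\f d$ a.e.\ in $Q$. Then there is a generalized gradient Young measure
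with $\nu^o=\delta_{\nabla\f d}$ and $m_t(\ov\Omega)\le c$ such that, along a
subsequence,
\[
\int_Qf(\f x,t,\f d_n,\nabla\f d_n)\de\f x\de t\to\int_0^T\pair{\nu_t,f}\de t
\]
for every quadratic integrand $f$.
\end{proposition}

\begin{proof}
The fields $\f R_n=\nabla\f d_n-\nabla\f d$ are bounded in $L^\infty(0,T;L^2)$
and tend to zero weakly in $L^2(Q)$. Let
$K=\{|\tilde{\f h}|^2=1/2\}\times\mathbb S^8$, and define measures $L_n\ge0$ on
$\ov Q\times K$ by
\[
\int\zeta\de L_n=2\int_{\{\f R_n\ne0\}}
\zeta\Big(\f x,t,\frac{\f d_n}{\sqrt2},\frac{\f R_n}{|\f R_n|}\Big)
|\f R_n|^2\de\f x\de t .
\]
They satisfy $\int\phi(t)\de L_n\le c\int_0^T\phi\de t$ for all continuous
$\phi\ge0$. Hence a subsequence has a weak$^*$ limit $L$, and the time marginal
of $L$ has a density bounded by $c$. Disintegrating twice, we get
$L=\nu^\infty_{(\f x,t)}\,m_t(\mathrm d\f x)\de t$ with $m_t(\ov\Omega)\le c$.

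Omit the arguments $(\f x,t)$. Since $f$ is a quadratic form in $\f S$,
\[
f(\f d_n,\nabla\f d_n)=f(\f d_n,\nabla\f d)
+f_{\f S}(\f d_n,\nabla\f d):\f R_n+f(\f d_n,\f R_n).
\]
By dominated convergence, the first term tends to $f(\f d,\nabla\f d)$ in
$L^1(Q)$, and $f_{\f S}(\f d_n,\nabla\f d)$ converges in $L^2(Q)$. The integral
of the second term therefore tends to zero. By~\eqref{tilde}, we have
$\tilde f(\tilde{\f h},\tilde{\f S})=\frac12f(\sqrt2\,\tilde{\f h},\tilde{\f S})$
on $K$. So the integral of the third term equals $\int\tilde f\de L_n$, which
tends to $\int\tilde f\de L$.
\end{proof}

\begin{remark}
The pair $(m,\nu^\infty)$ records the whole failure of strong convergence,
whether it is caused by oscillation or by concentration. Thus the choice
$\nu^o=\delta_{\nabla\f d}$ is not a compactness statement.
\end{remark}

\section{The approximate system}\label{sec:approx}

\subsection{The Moreau envelope}

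For $n\in\mathbb N$ and $\f z\in L^2(\Omega;\R^3)$, let
\begin{equation}\label{env}
\F_n(\f z)=\inf_{\f u\in\A}\Big\{\F(\f u)+\frac n2\|\f z-\f u\|^2\Big\}.
\end{equation}

\begin{proposition}\label{prop:env}
The infimum in~\eqref{env} is attained. If $\f d$ is any minimizer and
$\f q=n(\f z-\f d)$, then
\begin{align}
\F_n(\f z+\f w)&\le\F_n(\f z)+(\f q,\f w)+\tfrac n2\|\f w\|^2,\label{taylor}\\
(\f d\times\f q,\f\psi)&=(\rot{\f d}F_{\f S},\nabla\f\psi)+(\f b,\f\psi),
\label{outer}\\
(\f q,\nabla\f d\,\f\xi)&=(\nabla\f d^TH_{\f S}-H\f I,\nabla\f\xi)
\qquad\text{for }H=F\text{ and }H=G.\label{inner}
\end{align}
Here $\f w\in L^2$ and $\f\psi\in C_c^\infty(\Omega;\R^3)$ are arbitrary, $\f\xi$
is any Lipschitz field with compact support in $\Omega$, and all densities are
evaluated at $(\f d,\nabla\f d)$.
\end{proposition}

\begin{proof}
A minimizing sequence is bounded in $H^1$ by~\eqref{null}. A subsequence
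converges weakly in $H^1$, strongly in $L^2$ and a.e.\ to some $\f d\in\A$. The
energy $\F(\f u)$ is a sum of squared $L^2$-norms of expressions that are linear
in $\nabla\f u$ and polynomial in $\f u$. These expressions converge weakly
by~\eqref{product}, so $\f d$ is a minimizer. To get~\eqref{taylor}, use $\f d$
as a competitor for $\f z+\f w$ and expand the square.

Let $s\mapsto\f u_s\in\A$ be a curve with $\f u_0=\f d$ that has an
$L^2$-derivative $\dot{\f u}$ at $s=0$. By minimality,
\begin{equation}\label{stationary}
\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\F(\f u_s)=(\f q,\dot{\f u})
\end{equation}
whenever the left-hand side exists. By~\eqref{null}, we may replace the density
$F$ by $G$ here.

First take $\f u_s=\exp(s\rot{\f\psi})\f d$. This curve is differentiable in
$H^1\cap L^\infty$, with $\dot{\f u}=\f\psi\times\f d$. Hence
\[
(\f q,\f\psi\times\f d)=(F_{\f h},\f\psi\times\f d)
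+\sum_j\big((F_{\f S})_{\cdot j},\,
\partial_j\f\psi\times\f d+\f\psi\times\partial_j\f d\big).
\]
Permuting the triple products gives~\eqref{outer}.

Next let $\f\xi\in C_c^\infty(\Omega;\R^3)$. For small $|s|$, the map
$\Phi_s=\mathrm{id}+s\f\xi$ is a diffeomorphism of $\Omega$ that equals the
identity near $\partial\Omega$. Then $\f u_s=\f d\circ\Phi_s$ lies in $\A$, and
$\dot{\f u}=\nabla\f d\,\f\xi$. With
$\f A_s=\f I+s(\nabla\f\xi)\circ\Phi_s^{-1}$, a change of variables gives
\[
\int_\Omega H(\f u_s,\nabla\f u_s)\de\f x
=\int_\Omega\frac{H(\f d,\nabla\f d\,\f A_s)}{\det\f A_s}\de\f x .
\]
Since $(\f A_s-\f I)/s\to\nabla\f\xi$ uniformly and $H$ is quadratic in $\f S$,
the derivative at $s=0$ is the right-hand side of~\eqref{inner}.
So~\eqref{stationary} proves~\eqref{inner} for smooth $\f\xi$. The Lipschitz
case follows by mollification and dominated convergence.
\end{proof}

\subsection{Galerkin spaces and the explicit scheme}

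Choose finite-dimensional spaces
$X_1\subset X_2\subset\dots\subset C^\infty_{c,\sigma}$ whose union is dense in
$X$. Fix $n$ and a time step $\tau=T/J$ with $J\in\mathbb N$, and let $\f g^k$ be
the mean of $\f g$ over $(k\tau,(k+1)\tau)$. Let $\f v^0$ be the
$L^2$-projection of $\f v_0$ onto $X_n$, and let $\f z^0=\f d_0$.

Given $(\f v^k,\f z^k)\in X_n\times L^2$, choose a minimizer $\f d^k\in\A$ for
$\F_n(\f z^k)$ and set
\begin{gather}
\f q^k=n(\f z^k-\f d^k),\qquad
\f e^k=-\lambda\f D^k\f d^k-\f q^k,\qquad
\f a^k=\f e^k+\f W^k\f d^k-\nabla\f d^k\,\f v^k,\label{rates}\\
\langle\f f^k,\f w\rangle
=\big(\f v^k\otimes\f v^k-\f T^L(\f d^k,\f D^k,\f e^k),\nabla\f w\big)
+(\f q^k,\nabla\f d^k\,\f w)\qquad\text{for }\f w\in C^\infty_{c,\sigma}.
\label{force}
\end{gather}
Note that $\f a^k\in L^2$, because $\f v^k$ is smooth. For $k<J$, define
$\f z^{k+1}\in L^2$ and $\f v^{k+1}\in X_n$ by
\begin{equation}\label{scheme}
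\f z^{k+1}=\f z^k+\tau\f a^k,\qquad
(\f v^{k+1}-\f v^k,\f w)=\tau\langle\f f^k+\f g^k,\f w\rangle
\quad\text{for all }\f w\in X_n .
\end{equation}

\subsection{A priori estimates}

Write $\mathcal E_0=\frac12\|\f v_0\|^2+\F(\f d_0)$,
$\Dis^k=\Dis(\f v^k,\f d^k,\f q^k)$ and
\begin{equation}\label{Ek}
E^k=\frac12\|\f v^k\|^2+\F_n(\f z^k)
=\frac12\|\f v^k\|^2+\F(\f d^k)+\frac1{2n}\|\f q^k\|^2 .
\end{equation}

\begin{proposition}[Discrete energy inequality]\label{prop:apri}
There is a constant $M$, and for each $n$ a time step $\tau\le1/n$, such that for
$0\le k\le J$
\begin{equation}\label{disc}
E^k+\tau\sum_{j<k}\Dis^j\le\mathcal E_0
+\tau\sum_{j<k}\langle\f g^j,\f v^j\rangle+\frac1n
\qquad\text{and}\qquad E^k+\frac\tau2\sum_{j<k}\Dis^j\le M .
\end{equation}
\end{proposition}

\begin{proof}
Test~\eqref{scheme} with $\f v^k$, apply~\eqref{taylor} with $\f w=\tau\f a^k$,
and add. The terms $(\f q^k,\nabla\f d^k\,\f v^k)$ cancel, and
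$(\f v^k\otimes\f v^k,\nabla\f v^k)=0$. By~\eqref{cancel}, what remains is
\begin{equation}\label{step}
E^{k+1}-E^k+\tau\Dis^k\le\tau\langle\f g^k,\f v^k\rangle+r^k,\qquad
r^k=\frac12\|\f v^{k+1}-\f v^k\|^2+\frac n2\tau^2\|\f a^k\|^2 .
\end{equation}
By~\eqref{Discoer} and Young's inequality,
$\langle\f g^k,\f v^k\rangle\le\frac12\Dis^k+c_1\|\f g^k\|_{V^*}^2$, where $c_1$
depends only on the coefficients in~\eqref{con}. Put
$\Gamma=\|\f g\|^2_{L^2(0,T;V^*)}$, so that
$\tau\sum_k\|\f g^k\|_{V^*}^2\le\Gamma$, and let $M=\mathcal E_0+c_1\Gamma+1$.

If $E^k\le M$, then~\eqref{Ek} and~\eqref{null} bound $\|\f v^k\|$,
$\|\nabla\f d^k\|$ and $\|\f q^k\|$ in terms of $M$ and $n$. The $L^2$- and
$C^1$-norms are equivalent on $X_n$, so~\eqref{rates}--\eqref{scheme} give
\[
r^k\le C_n\tau^2\big(1+\|\f g^k\|_{V^*}^2\big)\qquad\text{whenever }E^k\le M,
\]
with $C_n$ independent of $k$ and $\tau$. Choose $\tau\le1/n$ such that
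$C_n\tau(T+\Gamma)\le1/n$.

We now argue by induction, starting from $E^0\le\mathcal E_0$. If $E^j\le M$ for
all $j<k$, then $\sum_{j<k}r^j\le1/n$. Summing~\eqref{step} gives the first
inequality in~\eqref{disc}. The bound on $\langle\f g^j,\f v^j\rangle$ then gives
the second, and in particular $E^k\le M$.
\end{proof}

To bound $\f f^k$ in $X^*$, we need an estimate for the last term
in~\eqref{force}. The point is that~\eqref{inner} limits how much
$|\nabla\f d|^2$ can concentrate at a point, and this compensates for the
unboundedness of $W^{1,3}$-functions.

\begin{proposition}[Elastic force]\label{prop:force}
Let $\f d$ and $\f q$ be as in Proposition~\ref{prop:env}. Then
\[
|(\f q,\nabla\f d\,\f\varphi)|
\le c\,\|\f q\|\,\|\nabla\f d\|\,\|\nabla\f\varphi\|_{L^3}
\qquad\text{for all }\f\varphi\in C_c^\infty(\Omega;\R^3),
\]
where $c$ depends only on $\Omega$ and $k_1,\dots,k_5$.
\end{proposition}

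\begin{proof}
We may assume that $\|\f q\|$ and $\|\nabla\f d\|$ are positive and that
$\|\nabla\f\varphi\|_{L^3}=1$. Set
\[
r=\|\nabla\f d\|/\|\f q\|,\qquad
\rho(\f x)=\min\{r,\dist(\f x,\partial\Omega)\},\qquad
\f P=G\f I-\nabla\f d^TG_{\f S}.
\]
Since $G$ is quadratic in $\f S$, inequality~\eqref{Gcoer} gives
$\tr\f P=3G-2G\ge\frac\kappa2|\nabla\f d|^2$. Also $|\f P|\le c_0|\nabla\f d|^2$
for some $c_0\ge\kappa$. Let $\alpha=\kappa/(4c_0)$.

\emph{Step 1: a weighted bound.} Fix $\f y\in\Omega$ and $j\in\mathbb N$. We
use~\eqref{inner} with $H=G$ and
\[
\f\xi(\f x)=\omega(\f x)(\f x-\f y),\qquad
\omega(\f x)=\min\bigg\{j,
\bigg(\Big(\frac{\rho(\f y)}{|\f x-\f y|}\Big)^{\alpha}-2\bigg)_+\bigg\}.
\]
This field is Lipschitz, has compact support in $\Omega$, and satisfies
$|\f\xi|\le r$ and $|\nabla\f\xi-\omega\f I|\le\alpha(\omega+2)$. Thus
$|(\f P,\nabla\f\xi)|\le r\|\f q\|\|\nabla\f d\|=\|\nabla\f d\|^2$, and
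\[
\frac\kappa2\int_\Omega\omega|\nabla\f d|^2\de\f x\le(\f P,\omega\f I)
\le\|\nabla\f d\|^2+\frac\kappa4\int_\Omega(\omega+2)|\nabla\f d|^2\de\f x .
\]
Absorbing the term with $\omega$ and letting $j\to\infty$, we obtain
\begin{equation}\label{morrey}
\int_\Omega\Big(\frac{\rho(\f y)}{|\f x-\f y|}\Big)^\alpha
|\nabla\f d(\f x)|^2\de\f x\le c\,\|\nabla\f d\|^2
\qquad\text{for all }\f y\in\Omega .
\end{equation}

\emph{Step 2: averages of $\f\varphi$.} Extend $\f\varphi$ by zero, and let
$\f\varphi_s(\f x)$ be its mean over $B(\f x,s)$. H\"older's inequality gives
$|\nabla\f\varphi_s|\le c/s$. Integration along rays from $\f x$ gives
\[
|\f\varphi(\f x)-\f\varphi_s(\f x)|
\le c\int_{B(\f x,s)}\frac{|\nabla\f\varphi(\f y)|}{|\f x-\f y|^2}\de\f y .
\]
Since $\int_{B(0,s)}|\f y|^{-3}(|\f y|/s)^{\alpha/2}\de\f y$ is finite and
independent of $s$, H\"older's inequality yields
\begin{equation}\label{potential}
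|\f\varphi(\f x)-\f\varphi_s(\f x)|^3\le c\int_{B(\f x,s)}
\Big(\frac{s}{|\f x-\f y|}\Big)^\alpha|\nabla\f\varphi(\f y)|^3\de\f y .
\end{equation}
Moreover,
\begin{equation}\label{boundary}
|\f\varphi_s(\f x)|\le c\qquad\text{if }\dist(\f x,\partial\Omega)\le2s .
\end{equation}
Indeed, $B(\f x,s)$ then lies in a ball $B=B(\f x_0,3s)$ with
$\f x_0\in\partial\Omega$. As $\Omega$ is bounded and Lipschitz, we have
$|B\setminus\Omega|\ge cs^3$ for all $s>0$. By Poincar\'e's inequality,
$\int_B|\f\varphi-\f\varphi_{3s}(\f x_0)|\le cs\int_B|\nabla\f\varphi|\le cs^3$.
So the means of $\f\varphi$ over $B(\f x,s)$ and over $B\setminus\Omega$ differ
by at most $c$, and the latter is zero.

\emph{Step 3: splitting $\f\varphi$.} Let $\chi=(2\rho/r-1)_+$ and
$\f\eta=\chi\f\varphi_{r/2}$. This is a Lipschitz field with compact support in
$\Omega$. On the set $\{\rho=r\}$ we have $\chi=1$ and $\nabla\chi=0$ a.e. At
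every other point $\f x\in\Omega$, both $\f\varphi_{r/2}(\f x)$ and
$\f\varphi_{\rho(\f x)/2}(\f x)$ are bounded by~\eqref{boundary}. Hence
\[
|\nabla\f\eta|\le c/r\qquad\text{and}\qquad
|\f\eta(\f x)-\f\varphi_{\rho(\f x)/2}(\f x)|\le c\qquad\text{a.e.\ in }\Omega .
\]
Apply~\eqref{potential} with $s=\rho(\f x)/2$. The ball $B(\f x,s)$ lies in
$\Omega$ and $\rho\ge s$ on it, so
\[
|\f\varphi-\f\eta|^2(\f x)\le1+|\f\varphi-\f\eta|^3(\f x)
\le c+c\int_\Omega\Big(\frac{\rho(\f y)}{|\f x-\f y|}\Big)^\alpha
|\nabla\f\varphi(\f y)|^3\de\f y .
\]
Multiply by $|\nabla\f d(\f x)|^2$ and integrate. Fubini's theorem
and~\eqref{morrey} give $\|\nabla\f d\,(\f\varphi-\f\eta)\|\le c\|\nabla\f d\|$.
Using~\eqref{inner} for $\f\eta$, we conclude that
\[
|(\f q,\nabla\f d\,\f\varphi)|
\le\|\f q\|\,\|\nabla\f d\,(\f\varphi-\f\eta)\|+|(\f P,\nabla\f\eta)|
\le c\|\f q\|\|\nabla\f d\|+\frac cr\|\nabla\f d\|^2 .
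\]
By the choice of $r$, this is the assertion.
\end{proof}

\section{Convergence of the approximate solutions}\label{sec:conv}

For each $n$, fix $\tau$ as in Proposition~\ref{prop:apri}. For $t\in[0,T]$ put
$k=\lfloor t/\tau\rfloor$, $t_n=k\tau$ and $\f v_n(t)=\f v^k$. Define the step
functions $\f z_n,\f d_n,\f q_n,\f e_n,\f a_n,\f f_n$ in the same way. Then
$0\le t-t_n\le1/n$, and~\eqref{scheme} becomes
\begin{equation}\label{integrated}
\f z_n(t)=\f d_0+\int_0^{t_n}\f a_n\de s,\qquad
(\f v_n(t),\f w)=(\f v_0,\f w)+\int_0^{t_n}\langle\f f_n+\f g,\f w\rangle\de s
\quad\text{for }\f w\in X_n .
\end{equation}
By~\eqref{disc}, \eqref{null} and~\eqref{Discoer},
\begin{equation}\label{bounds}
\sup_{t\in[0,T]}\Big(\|\f v_n\|^2+\|\nabla\f d_n\|^2+n\|\f z_n-\f d_n\|^2\Big)
+\int_0^T\Big(\|\nabla\f v_n\|^2+\|\f q_n\|^2\Big)\de t\le c .
\end{equation}
We have $\|\nabla\f d_n\,\f v_n\|_{L^{3/2}}\le\|\nabla\f d_n\|\|\f v_n\|_{L^6}$
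and $\|\f v_n\otimes\f v_n\|_{L^{3/2}}\le\|\f v_n\|\|\f v_n\|_{L^6}$. Together
with $|\f d_n|=1$, the embedding $V\subset L^6$ and
Proposition~\ref{prop:force}, this shows that $\f f_n(t)$ extends to $X$ and
that
\begin{equation}\label{ratebounds}
\|\f a_n(t)\|_{L^{3/2}}+\|\f f_n(t)\|_{X^*}
\le c\big(\|\nabla\f v_n(t)\|+\|\f q_n(t)\|\big).
\end{equation}

\begin{proposition}\label{prop:conv}
There are $\f q\in L^2(Q;\R^3)$ and a pair $(\f v,\f d)$ satisfying
Definition~\ref{def:meas}(i) such that, along a subsequence,
\begin{align*}
\f d_n&\to\f d\ \text{ a.e.\ in }Q,
&\nabla\f d_n&\wto\nabla\f d\ \text{ in }L^2(Q),
&\f a_n&\wto\partial_t\f d\ \text{ in }L^2(0,T;L^{3/2}),\\
\f v_n&\to\f v\ \text{ in }L^2(Q),
&\nabla\f v_n&\wto\nabla\f v\ \text{ in }L^2(Q),
&\f f_n&\wto\partial_t\f v-\f g\ \text{ in }L^2(0,T;X^*),
\end{align*}
and $\f q_n\wto\f q$ in $L^2(Q)$.
\end{proposition}

\begin{proof}
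By~\eqref{bounds} and~\eqref{ratebounds}, we may assume that $\f q_n$, $\f a_n$
and $\f f_n$ have weak limits $\f q$, $\f a$ and $\f f$ in the stated reflexive
spaces. Define
\[
\f d(t)=\f d_0+\int_0^t\f a\de s\in L^{3/2},\qquad
\f v(t)=\f v_0+\int_0^t(\f f+\f g)\de s\in X^* .
\]
These functions have the required initial values and time derivatives.

Fix $t\in[0,T]$. By~\eqref{integrated}, $\f z_n(t)\wto\f d(t)$ in $L^{3/2}$.
By~\eqref{bounds}, $\f d_n(t)$ has the same limit and is bounded in $H^1$. It
therefore converges weakly in $H^1$ and strongly in $L^2$, so $\f d(t)\in\A$ and
$\|\nabla\f d(t)\|\le c$. Dominated convergence in $t$ gives $\f d_n\to\f d$ in
$L^2(Q)$. The assertions on $\f d_n$ follow after passing to a subsequence.

Likewise, \eqref{integrated} gives
$(\f v_n(t),\f w)\to\langle\f v(t),\f w\rangle$ for all $\f w$ in
$\bigcup_jX_j$, which is dense in $X$. Since $\|\f v_n(t)\|\le c$, it follows
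that $\f v_n(t)\wto\f v(t)$ in $L^2_\sigma$ and $\|\f v(t)\|\le c$. The embedding
$L^2_\sigma\subset V^*$ is compact, so $\f v_n\to\f v$ in $L^2(0,T;V^*)$ by
dominated convergence. By~\eqref{bounds}, also $\f v_n\wto\f v$ in $L^2(0,T;V)$.
The inequality $\|\f w\|^2\le\|\f w\|_V\|\f w\|_{V^*}$ now gives strong
convergence in $L^2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(\f v,\f d,\f q)$ from Proposition~\ref{prop:conv} and, along a further
subsequence, $\nu$ from Proposition~\ref{prop:young}. Parts~(i) and~(ii) of
Definition~\ref{def:meas} hold, and it remains to verify the equations.

By~\eqref{product}, we have the weak convergences in $L^2(Q)$
\begin{gather*}
\f e_n\wto\f e:=-\lambda\f D\f d-\f q,\qquad
\f W_n\f d_n\wto\f W\f d,\qquad
\f T^L(\f d_n,\f D_n,\f e_n)\wto\f T^L(\f d,\f D,\f e),\\
\f d_n\times\f q_n\wto\f d\times\f q,\qquad
\rot{\f d_n}F_{\f S}(\f d_n,\nabla\f d_n)\wto\rot{\f d}F_{\f S}(\f d,\nabla\f d).
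\end{gather*}
Since $\f v_n$ converges strongly, $\nabla\f d_n\,\f v_n\wto\nabla\f d\,\f v$ and
$\f v_n\otimes\f v_n\to\f v\otimes\f v$ in $L^1(Q)$. The formula for $\f a_n$
in~\eqref{rates} thus gives $\partial_t\f d=\f e+\f W\f d-\nabla\f d\,\f v$. So
$\f e$ is the corotational derivative~\eqref{e}.

Let $\f\psi\in C_c^\infty(Q;\R^3)$. We integrate~\eqref{outer} in time and apply
Proposition~\ref{prop:young} to $\f b\cdot\f\psi$. This yields
\begin{equation}\label{torque}
\int_0^T(\f d\times\f q,\f\psi)\de t
=\int_0^T\Big[\big(\rot{\f d}F_{\f S}(\f d,\nabla\f d),\nabla\f\psi\big)
+\pair{\nu_t,\f b\cdot\f\psi}\Big]\de t .
\end{equation}
Since $\f q=-(\f e+\lambda\f D\f d)$, this is~\eqref{dir}.

Let $\f\varphi\in C_c^\infty(Q;\R^3)$ be solenoidal. By~\eqref{force} and
by~\eqref{inner} with $H=F$,
\[
\int_0^T\langle\f f_n,\f\varphi\rangle\de t
=\int_0^T\big(\f v_n\otimes\f v_n-\f T^L(\f d_n,\f D_n,\f e_n)
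+\nabla\f d_n^TF_{\f S}(\f d_n,\nabla\f d_n),\nabla\f\varphi\big)\de t .
\]
We let $n\to\infty$, using Proposition~\ref{prop:young} for the last term. As
$(\f v\otimes\f v,\nabla\f\varphi)=-((\f v\cdot\nabla)\f v,\f\varphi)$, the
result is~\eqref{mom}.
\end{proof}

\section{Energy inequality}\label{sec:add}

\begin{proposition}[Energy inequality]\label{prop:energy}
For the solution constructed above, the field $\f q=-(\f e+\lambda\f D\f d)$
belongs to $L^2(Q;\R^3)$ and satisfies~\eqref{torque}. For a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
\frac12\|\f v(t)\|^2+\pair{\nu_t,F}+\int_0^t\Dis(\f v,\f d,\f q)\de s
\le\frac12\|\f v_0\|^2+\F(\f d_0)+\int_0^t\langle\f g,\f v\rangle\de s .
\end{equation}
Under Parodi's relation $\lambda=\mu_2+\mu_3$,
\begin{equation}\label{parodi}
\Dis(\f v,\f d,\f q)=(\mu_1+\lambda^2)\|\f d\cdot\f D\f d\|^2+\mu_4\|\f D\|^2
+(\mu_5+\mu_6-\lambda^2)\|\f D\f d\|^2+\|\f d\times\f q\|^2 ,
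\end{equation}
so that~\eqref{energy} is the energy inequality of~\cite[Section~6.3]{Las}.
\end{proposition}

\begin{proof}
The statements about $\f q$ were shown in Section~\ref{sec:conv}.
By~\eqref{Ek} and~\eqref{disc}, for every $t$,
\[
\frac12\|\f v_n(t)\|^2+\F(\f d_n(t))+\int_0^{t_n}\Dis(\f v_n,\f d_n,\f q_n)\de s
\le\mathcal E_0+\int_0^{t_n}\langle\f g,\f v_n\rangle\de s+\frac1n .
\]
The right-hand side is uniformly bounded and converges to that
of~\eqref{energy}. The dissipation~\eqref{Dis} is a nonnegative combination of
squared norms of fields that converge weakly in $L^2(Q)$, by~\eqref{product}.
Since $t_n\to t$, the lower limit of its integral is at least
$\int_0^t\Dis(\f v,\f d,\f q)\de s$. Now multiply by a continuous function
$\phi(t)\ge0$ and integrate over $(0,T)$. On the left, we use the strong
convergence of $\f v_n$ for the first term, Proposition~\ref{prop:young} with
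$f=\phi F$ for the second, and Fatou's lemma for the third. As $\phi$ is
arbitrary, \eqref{energy} follows.

Finally, $|\f d|=1$ and~\eqref{e} imply $\f e\cdot\f d=0$. Hence
$\f q\cdot\f d=-\lambda\,\f d\cdot\f D\f d$ and
$|\f q|^2=|\f d\times\f q|^2+\lambda^2(\f d\cdot\f D\f d)^2$. For $\gamma=0$,
this turns~\eqref{Dis} into~\eqref{parodi}.
\end{proof}

\end{document}
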